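\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\arraystretch}{1.2}

\begin{document}
\title[Universal minima of sharp codes]{Universal minima of sharp spherical codes by counting inner products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova showed that the known sharp spherical codes, one infinite family excepted, attain a first or a second level universal lower bound for polarization. We give a short proof of this result and of the bounds themselves. Eight sporadic codes, originally treated one at a time in coordinates, are covered by one observation: each is a layer of a larger design, and a point of a neighboring layer projects to a universal minimum. The second level quadrature is obtained by changing one coefficient in the Gegenbauer recurrence. Its symmetry reduces the interpolation step to Rolle's theorem and removes one of the three sign conditions on the potential.
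\end{abstract}

\maketitle

\section{Introduction}

A \emph{spherical code} is a set $C$ of $N$ points on the unit sphere $\mathbb S^{n-1}\subset\mathbb R^n$. By a \emph{potential} we mean a continuous function $h:[-1,1]\to(-\infty,+\infty]$ that is finite on $(-1,1)$. Sign conditions on its derivatives always refer to $(-1,1)$. We are interested in
\[
U_h(x,C):=\sum_{y\in C}h(x\cdot y),\qquad \mathcal Q_h(C):=\min_{x\in\mathbb S^{n-1}}U_h(x,C).
\]
Put $I(x,C):=\{x\cdot y:y\in C\}$. The \emph{frequency} of $u\in I(x,C)$ is the number of $y\in C$ with $x\cdot y=u$. A point that minimizes $U_h(\cdot,C)$ for all absolutely monotone $h$ is a \emph{universal minimum} of $C$. Such points exist for certain spherical designs.

\begin{definition}
Let $T$ be a set of positive integers. The code $C$ is a \emph{$T$-design} if $\sum_{y\in C}F(y)=0$ for each homogeneous harmonic polynomial $F$ with degree in $T$. For $T=\{1,\dots,\tau\}$ we speak of a \emph{$\tau$-design}, or an $(n,N,\tau)$ code. Equivalently, polynomials of degree at most $\tau$ have the same mean on $C$ as on the sphere \cite{DGS}.
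\end{definition}

Let $\mu_n$ be the probability measure on $[-1,1]$ with density proportional to $(1-t^2)^{(n-3)/2}$. Its \emph{monic} orthogonal polynomials, the Gegenbauer polynomials, are denoted by $p_j$. We write $\mathcal P_T$ for the span of $1$ and the $p_j$ with $j\in T$, and $\mathcal P_\tau$ for the polynomials of degree at most $\tau$. Since $y\mapsto p_j(x\cdot y)$ is a spherical harmonic of degree $j$, every $T$-design satisfies
\begin{equation}\label{design}
U_f(x,C)=N\int f\,d\mu_n,\qquad f\in\mathcal P_T,\quad x\in\mathbb S^{n-1}.
\end{equation}

The first level \emph{polarization universal lower bound} (PULB) and its case of equality are due to Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova \cite{BDHSS1} and to Borodachov \cite{Bor2}. Write $\tau=2k-1+\epsilon$ with $\epsilon\in\{0,1\}$. Let $\omega$ be the monic orthogonal polynomial of degree $k$ for $(1+t)^\epsilon d\mu_n$, let $\alpha_i$ be the zeros of $(1+t)^\epsilon\omega(t)$, and let $\rho_i$ be the $\mu_n$-integrals of the Lagrange basis polynomials for these nodes.

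\begin{theorem}[\cite{BDHSS1,Bor2}]\label{first}
Let $C$ be an $(n,N,\tau)$ code and let $h^{(\tau+1)}\ge0$. Then
\begin{equation}\label{PULB1}
\mathcal Q_h(C)\ge N\sum_i\rho_ih(\alpha_i).
\end{equation}
If $I(\widetilde x,C)$ has at most $k$ elements, not counting $-1$ when $\epsilon=1$, then it consists of the $\alpha_i$ with frequencies $N\rho_i$, and \eqref{PULB1} is attained at $\widetilde x$. When $h^{(\tau+1)}>0$, it is attained at no other points.
\end{theorem}

A $\tau$-design is \emph{sharp} if its distinct points form at most $\lfloor(\tau+1)/2\rfloor$ different inner products. The known sharp codes are those in Table \ref{codes} and a family coming from generalized quadrangles \cite{CK}. The main results of Boyvalenkov et al.\ \cite{BDHSS2} are the following; we use the numbering of the November 2022 arXiv version.
\begin{itemize}
\item[(A)] The unstarred codes of Table \ref{codes} attain \eqref{PULB1} (Theorem 3.1 there).
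\item[(B)] For $T^k:=\{1,\dots,2k+2\}\setminus\{2k\}$, the space $\mathcal P_{T^k}$ has a positive quadrature rule with matching interpolants from below. This gives a second level PULB for $T^k$-designs (Theorems 4.14 and 4.15).
\item[(C)] The three starred codes and the dodecahedron attain the second level PULB (Theorem 5.1).
\end{itemize}
We prove all three statements. The other topics of \cite{BDHSS2}, namely the classification of facets and potentials with a negative derivative, are not considered here.

In \cite{BDHSS2}, eight sporadic cases of (A) are settled with explicit coordinates, most of them built from the Golay code. The proof of (B) uses a system of four equations, interlacing of zeros, a positive definiteness lemma, and Gasper's linearization theorem. Independently, Borodachov \cite{Bor1} proved a second level theorem for prescribed nodes, by comparing leading coefficients, and applied it to the icosahedron, the dodecahedron, and $E_8$. Both papers subtract from a Hermite interpolant a multiple of the squared node polynomial, and so do we. More recently, Borodachov et al.\ \cite{BBDHSS} embedded the codes in the $E_8$ and Leech lattices and extended the theorem of Delsarte, Goethals, and Seidel on derived codes. They determine the complete sets of minima, which we do not attempt, with Golay codes and Smith normal forms among their tools. They quote (B) from \cite{BDHSS2}. We borrow from \cite{BBDHSS} the lemma on derived codes and the use of lattice vectors to produce parallel hyperplanes.

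The minima we exhibit are therefore known, and our contribution is the argument. For (A), we count the inner products between a layer of a larger design and one point outside that layer. In six of the eight cases the count is read off Table \ref{codes}, and in the other two it follows from one inequality. (For the codes with $112$ and $162$ points, a point of the other layer is already used in \cite{BDHSS2}, together with a check in coordinates.) For (B), positivity of the weights comes from Favard's theorem, a classical device for quasi-orthogonal polynomials (cf.\ \cite{Xu}), and the sign of the correction term comes from Rolle's theorem. As a result the hypothesis $h^{(2k+1)}\ge0$ of \cite{Bor1,BDHSS2,BBDHSS} is not needed. For (C), only two node polynomials are possible, and the points of the code itself account for the wrong one. No sporadic code is written in coordinates.

Section \ref{prelim} collects the classical facts we use and proves Theorem \ref{first}. Statements (A), (B), and (C) are proved in Sections \ref{secA}, \ref{secB}, and \ref{secC}, respectively.

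\section{Preliminaries}\label{prelim}

\subsection{Quadrature, interpolation, and the first level bound}
A rule $f\mapsto\sum\rho_if(\alpha_i)$ is \emph{exact} on a space of polynomials if it equals $\int f\,d\mu_n$ there. Suppose that $C$ is a $\tau$-design and that $I(x,C)$ lies in a set of at most $\tau+1$ nodes, with Lagrange basis $\{\ell_i\}$. By \eqref{design},
\begin{equation}\label{freq}
\text{the frequency of the $i$-th node is } N\int\ell_i\,d\mu_n .
\end{equation}
These numbers are computed from the moments $\int t^{2j}d\mu_n=\prod_{i=0}^{j-1}\frac{2i+1}{n+2i}$; the odd moments vanish.

If $H\in\mathcal P_{m-1}$ is the Hermite interpolant of $h$ at $t_1,\dots,t_m\in[-1,1]$, where only interior nodes may be repeated, then wherever $h(t)$ is finite
\begin{equation}\label{hermite}
h(t)-H(t)=\frac{h^{(m)}(\xi)}{m!}\prod_{i=1}^m(t-t_i)\quad\text{for some }\xi\in(-1,1).
\end{equation}

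\begin{proof}[Proof of Theorem \ref{first}]
Division by $(1+t)^\epsilon\omega$ shows that the rule $(\alpha_i,\rho_i)$ is exact on $\mathcal P_\tau$. In particular $\rho_i=\int\ell_i^2\,d\mu_n>0$. Let $H\in\mathcal P_\tau$ interpolate $h$ doubly at the zeros of $\omega$, and simply at $-1$ if $\epsilon=1$. (In that case $h(-1)$ is finite, by Taylor's formula at $0$.) By \eqref{hermite} we have $H\le h$, strictly off the nodes if $h^{(\tau+1)}>0$. Hence
\[
U_h(x,C)\ge U_H(x,C)=N\int H\,d\mu_n=N\sum_i\rho_ih(\alpha_i),
\]
and for $h^{(\tau+1)}>0$ equality requires $I(x,C)\subset\{\alpha_i\}$.

Given $\widetilde x$ as in the theorem, choose a monic $q$ of degree $k$ such that $(1+t)^\epsilon q$ vanishes on $I(\widetilde x,C)$. By \eqref{design}, $\int(1+t)^\epsilon qg\,d\mu_n=0$ for all $g\in\mathcal P_{k-1}$. Thus $q=\omega$, and \eqref{freq} gives the frequencies.
\end{proof}

The polynomial $p_j$ has the parity of $j$ and is positive on $[1,\infty)$. With norms taken in $L^2(\mu_n)$, we have for $j\ge1$ (see \cite[Sections 3.2 and 4.7]{Sz})
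\begin{gather}
p_{j+1}=tp_j-a_jp_{j-1},\qquad a_j=\|p_j\|^2/\|p_{j-1}\|^2=r_{j+1}-r_j,\label{rec}\\
p_j=t^j-r_jt^{j-2}+\cdots,\qquad r_j=\frac{j(j-1)}{2(2j+n-4)},\quad r_1=0.\label{rj}
\end{gather}
\emph{Favard's theorem} \cite[Chapters I and II]{Chi} states that the polynomials generated from $1$ and $t$ by a recurrence of the form \eqref{rec}, with arbitrary positive coefficients, are orthogonal for some probability measure on $\mathbb R$ with infinite support.

\subsection{Sharp codes}\label{sharp}
The first two columns of Table \ref{codes} contain the standard data on sharp codes. Each code is determined up to isometry by these data; see \cite[Appendix A]{CK} and \cite{BS,BvM,CK2}. By \eqref{freq}, an $(n,N,\tau)$ code whose inner products are among those listed automatically has the listed frequencies. As in \cite{BDHSS2}, uniqueness serves only to recognize a code once it has been constructed.

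\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
$(n,N,\tau)$ & Inner products with the other points & Nodes $\alpha_i$ $[N\rho_i]$\\
\hline
$(2,N,N-1)$ & $\cos\frac{2j\pi}N$, $1\le j<N$ & $\cos\frac{(2j-1)\pi}N$, $1\le j\le N$\\
$(n,N,1)$, $2\le N\le n$ & $-\frac1{N-1}\,[N-1]$ & $0\,[N]$\\
$(n,n+1,2)$ & $-\frac1n\,[n]$ & $-1\,[1]$, $\frac1n\,[n]$\\
$(n,2n,3)$ & $-1\,[1]$, $0\,[2n-2]$ & $\pm1/\sqrt n\,[n]$\\
$(3,12,5)^*$ & $-1\,[1]$, $\pm1/\sqrt5\,[5]$ & \\
$(5,16,3)$ & $-\frac35\,[5]$, $\frac15\,[10]$ & $\pm1/\sqrt5\,[8]$\\
$(6,27,4)$ & $-\frac12\,[10]$, $\frac14\,[16]$ & $-1\,[1]$, $-\frac14\,[16]$, $\frac12\,[10]$\\
$(7,56,5)$ & $-1\,[1]$, $\pm\frac13\,[27]$ & $\pm1/\sqrt3\,[12]$, $0\,[32]$\\
$(8,240,7)^*$ & $-1\,[1]$, $\pm\frac12\,[56]$, $0\,[126]$ & \\
$(21,112,3)$ & $-\frac13\,[30]$, $\frac19\,[81]$ & $\pm1/\sqrt{21}\,[56]$\\
$(21,162,3)$ & $-\frac27\,[56]$, $\frac17\,[105]$ & $\pm1/\sqrt{21}\,[81]$\\
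$(22,100,3)$ & $-\frac4{11}\,[22]$, $\frac1{11}\,[77]$ & $\pm1/\sqrt{22}\,[50]$\\
$(22,275,4)$ & $-\frac14\,[112]$, $\frac16\,[162]$ & $-1\,[1]$, $-\frac16\,[162]$, $\frac14\,[112]$\\
$(22,891,5)$ & $-\frac12\,[42]$, $-\frac18\,[512]$, $\frac14\,[336]$ & $\pm1/\sqrt8\,[162]$, $0\,[567]$\\
$(23,552,5)$ & $-1\,[1]$, $\pm\frac15\,[275]$ & $\pm\sqrt3/5\,[100]$, $0\,[352]$\\
$(23,4600,7)$ & $-1\,[1]$, $\pm\frac13\,[891]$, $0\,[2816]$ & $\pm\frac{\sqrt5}5\,[275]$, $\pm\frac{\sqrt5}{15}\,[2025]$\\
$(24,196560,11)^*$ & $-1\,[1]$, $\pm\frac12\,[4600]$, & \\
 & $\pm\frac14\,[47104]$, $0\,[93150]$ & \\
\hline
\end{tabular}
\medskip
\caption{Sharp codes and their first level quadratures. Brackets give frequencies, for each sign separately. In the first row the values are listed with repetition.}\label{codes}
\end{table}

The starred codes are the icosahedron and the normalized minimal vectors of the $E_8$ and Leech lattices. They are $T^k$-designs for $k=3$, $4$, and $6$, respectively, and the dodecahedron is a $T^3$-design. For the lattices this is Venkov's theorem \cite{Ve}. For the two solids it holds because the harmonic invariants of the full icosahedral group occur only in degrees $6i+10j$ with $i,j\ge0$ (see \cite{GS}).

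\subsection{The $E_8$ and Leech lattices}
Both lattices are integral, with minimal norms (squared lengths) $2$ and $4$, respectively \cite{CS}. If $y$ is a minimal vector and $v\ne\pm y$ is a lattice vector, then $|v\mp y|^2\ge|y|^2$, so
\begin{equation}\label{lattice}
v\cdot y\in\mathbb Z,\qquad |v\cdot y|\le|v|^2/2 .
\end{equation}
Let $v$ have norm $4$ in $E_8$ or norm $6$ in the Leech lattice; for instance, add two minimal vectors with inner product $0$ or $-1$, respectively. By \eqref{lattice} and \eqref{freq}, the values of $v\cdot y$ on the minimal vectors are
\begin{equation}\label{shell}
\begin{aligned}
E_8:&\quad 0\,[84],\ \pm1\,[64],\ \pm2\,[14];\\
\text{Leech}:&\quad 0\,[75900],\ \pm1\,[48600],\ \pm2\,[11178],\ \pm3\,[552].
\end{aligned}
\end{equation}

\subsection{Derived codes}
Let $D\subset\mathbb S^n$ be a code and fix an \emph{axis} $w\in\mathbb S^n$. The \emph{layers} of $D$ are the nonempty sets $D_\alpha:=\{y\in D:y\cdot w=\alpha\}$ with \emph{height} $\alpha\in(-1,1)$. For $y\in D_\alpha$ put $y':=(y-\alpha w)/\sqrt{1-\alpha^2}$. These points form the \emph{derived code} $D_\alpha'$ on the unit sphere $\mathbb S^{n-1}$ of $w^\perp$, and
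\begin{equation}\label{proj}
y'\cdot z'=\frac{y\cdot z-\alpha\beta}{\sqrt{(1-\alpha^2)(1-\beta^2)}},\qquad y\in D_\alpha,\ z\in D_\beta.
\end{equation}
The next lemma is \cite[Theorem 8.2]{DGS} for $w\in D$; the extension to other axes is from \cite{BBDHSS}.

\begin{lemma}\label{derived}
If $D$ is a $\sigma$-design with $s\le\sigma$ layers, then each $D'_\alpha$ is a $(\sigma+1-s)$-design.
\end{lemma}

\begin{proof}
Let $F$ be a homogeneous harmonic polynomial on $w^\perp$ of degree $j$, where $1\le j\le\sigma+1-s$. Let $g\in\mathcal P_{s-1}$ equal $1$ at $\alpha$ and $0$ at the other heights. The polynomial $g(y\cdot w)F(y-(y\cdot w)w)$ has degree at most $\sigma$ and mean zero on every parallel of $\mathbb S^n$, so its sum over $D$ is zero. It vanishes at $\pm w$ and on the other layers, so this sum equals $(1-\alpha^2)^{j/2}\sum_{y\in D_\alpha}F(y')$.
\end{proof}

\section{Sharp codes attaining the first level bound}\label{secA}

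\begin{theorem}\label{thmA}
Each unstarred code $C$ of Table \ref{codes} has a point $\widetilde x$ whose inner products with $C$, and their frequencies, are those in the last column. For every potential with $h^{(\tau+1)}\ge0$, this point minimizes $U_h(\cdot,C)$, and equality holds in \eqref{PULB1}.
\end{theorem}

The last column just lists the nodes and weights of Theorem \ref{first}. It is therefore enough to find a point with at most $k$ inner products, not counting $-1$ when $\tau$ is even. We do so in the three subsections below.

\subsection{Polygons, simplices, cross-polytopes, and codes of even strength}
These cases are immediate and well known. If $\tau=2k$, take $\widetilde x=-y$ with $y\in C$; by sharpness it has at most $k$ inner products other than $-1$. This covers the odd polygons, $(n,n+1,2)$, $(6,27,4)$, and $(22,275,4)$. For the $2k$-gon, take the midpoint of an arc between adjacent vertices. For $(n,N,1)$, take a unit vector orthogonal to $C$. For the cross-polytope $\{\pm e_i\}$, take $(e_1+\dots+e_n)/\sqrt n$.

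\subsection{Six codes read off the table}\label{six}
All remaining cases rest on the following observation.

\begin{lemma}\label{key}
Let $D$ be a $\sigma$-design with $s$ layers, where $\sigma+1-s=2k-1$. If a point $z$ of some layer forms at most $k$ different inner products with $D_\alpha$, then $D_\alpha'$ is a $(2k-1)$-design that attains \eqref{PULB1} at $\widetilde x=z'$.
\end{lemma}

\begin{proof}
The strength is given by Lemma \ref{derived}. By \eqref{proj}, $I(z',D'_\alpha)$ has at most $k$ elements, so Theorem \ref{first} applies.
\end{proof}

Let $A$ be the set of inner products other than $\pm1$ that occur in $D$, and take $z\in D_\beta$ with $\beta\ne\pm\alpha$. Neither $z$ nor $-z$ lies in $D_\alpha$, so all inner products of $z$ with $D_\alpha$ belong to $A$. Thus Lemma \ref{key} applies whenever $\sigma+1-s=2|A|-1$. This is the case in every row of Table \ref{layers}.

\begin{table}[ht]
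\centering\small
\begin{tabular}{|l|c|c|c|c|c|l|}
\hline
$D$ & Axis $w$ & $s$ & $A$ & $\alpha$ & $\beta$ & $D'_\alpha$\\
\hline
$(6,27,4)$ & in $D$ & $2$ & $-\frac12,\frac14$ & $\frac14$ & $-\frac12$ & $(5,16,3)$\\
$(8,240,7)$ & in $D$ & $3$ & $0,\pm\frac12$ & $\frac12$ & $0$ & $(7,56,5)$\\
$(22,275,4)$ & in $D$ & $2$ & $-\frac14,\frac16$ & $-\frac14$ & $\frac16$ & $(21,112,3)$\\
$(22,275,4)$ & in $D$ & $2$ & $-\frac14,\frac16$ & $\frac16$ & $-\frac14$ & $(21,162,3)$\\
$(23,4600,7)$ & in $D$ & $3$ & $0,\pm\frac13$ & $\frac13$ & $0$ & $(22,891,5)$\\
$(23,552,5)$ & $\widetilde x$ of Subsection \ref{two} & $3$ & $\pm\frac15$ & $\frac{\sqrt3}5$ & $0$ & $(22,100,3)$\\
\hline
\end{tabular}
\medskip
\caption{Every point of $D_\beta$ projects to a universal minimum of $D_\alpha'$.}\label{layers}
\end{table}

The heights and sizes of the layers are in Table \ref{codes}: in its middle column for the first five rows, and in its last column for the sixth. Since $\alpha\ne0$, the layer $D_\alpha$ contains no antipodal pair. By \eqref{proj}, the inner products in $D'_\alpha$ are then among the numbers $(u-\alpha^2)/(1-\alpha^2)$, $u\in A$. These are the values that Table \ref{codes} lists for the code named in the last column of Table \ref{layers}, so $D_\alpha'$ is that code.

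\subsection{The codes $(23,4600,7)$ and $(23,552,5)$}\label{two}
Let $D$ be the set of minimal vectors of the Leech lattice, which we leave unnormalized. As the axis take the direction of a lattice vector $v$ of norm $2m$, where $m=2$ or $3$. By Table \ref{codes} and \eqref{shell} there are $s=2m+1$ layers, given by $v\cdot y=-m,\dots,m$. Hence $\sigma+1-s=11-2m=2k-1$ with $k=6-m$. The top layer $L:=\{y\in D:v\cdot y=m\}$ has $4600$ points for $m=2$ and $552$ points for $m=3$.

If $y\in L$, then $|v-y|^2=4$ and $v\cdot(v-y)=m$, so $v-y\in L$. Distinct minimal vectors have inner product at most $2$ by \eqref{lattice}. Applying this to $y$ and to $v-y$ gives
\begin{equation}\label{squeeze}
z\cdot v-2\le z\cdot y\le2\qquad\text{for } y\in L,\ z\in D\setminus\{y,v-y\}.
\end{equation}
Choose $z\in D$ with $z\cdot v=m-1$. For every $y\in L$, the integer $z\cdot y$ is one of the $k$ numbers $m-3,\dots,2$. By Lemma \ref{key}, $L'$ attains \eqref{PULB1} at $z'$.

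To identify $L'$, apply \eqref{squeeze} with $z\in L$. Distinct points of $L$ have inner product $u\in\{m-2,\dots,2\}$ or $u=y\cdot(v-y)=m-4$. In $L'$ these become $(2u-m)/(8-m)$, that is, $0,\pm\frac13,-1$ for $m=2$ and $\pm\frac15,-1$ for $m=3$. So $L'$ is $(23,4600,7)$ or $(23,552,5)$. This completes the proof of Theorem \ref{thmA}. \qed

\section{The second level bound for $T^k$-designs}\label{secB}

Throughout this section $n\ge3$ and $k\ge1$.

\subsection{The two node polynomials}
For real $X$ put $q_X:=p_{k+1}+Xp_{k-1}$, and let $d:=r_{2k+2}-2r_{k+1}$. Comparing the two leading terms by means of \eqref{rj}, and using orthogonality, we find
\begin{gather}
q_Xq_Y\in p_{2k+2}+(X+Y+d)\,p_{2k}+\mathcal P_{2k-2},\label{product}\\
\int q_Xq_Y\,d\mu_n=\|p_{k-1}\|^2\,(a_ka_{k+1}+XY).\label{integral}
\end{gather}
So $q_Xq_Y$ lies in $\mathcal P_{T^k}$ and has integral zero exactly when $X$ and $Y$ are the two roots $b>0>c$ of
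\begin{equation}\label{quadratic}
X^2+dX-a_ka_{k+1}=0 .
\end{equation}
The same two conditions define $b$ and $c$ in \cite{BDHSS2}, where the Gegenbauer polynomials are normalized differently. Hence $q_b$ is, up to a constant factor, the node polynomial of that paper.

\begin{lemma}\label{twopolys}
Let $C$ be a $T^k$-design. If a monic polynomial $q$ of degree $k+1$ is even or odd and vanishes on $I(x,C)$ for some $x$, then $q=q_b$ or $q=q_c$.
\end{lemma}

\begin{proof}
By \eqref{design}, $q$ is orthogonal to $p_0,\dots,p_{k-2}$, so by parity $q=q_X$ for some $X$. With $Y:=-d-X$, the product $q_Xq_Y$ lies in $\mathcal P_{T^k}$ and vanishes on $I(x,C)$. Its integral is zero by \eqref{design}, so $X$ solves \eqref{quadratic}.
\end{proof}

\subsection{Quadrature and interpolation on $\mathcal P_{T^k}$}
In the terminology of \cite{BDHSS2}, the next theorem says in particular that $\mathcal P_{T^k}$ is a \emph{PULB-space}: it has an exact rule with positive weights, and every absolutely monotone $h$ has a minorant in $\mathcal P_{T^k}$ that agrees with $h$ at the nodes.

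\begin{theorem}\label{space}
{\rm(i)} The polynomial $q_b$ has $k+1$ simple zeros $\beta_i\in(-1,1)$, symmetric about $0$. The integrals $\gamma_i:=\int\ell_i\,d\mu_n$ of their Lagrange basis polynomials are positive, and the rule $(\beta_i,\gamma_i)$ is exact on $\mathcal P_{T^k}$.

{\rm(ii)} If $h^{(2k)}\ge0$ and $h^{(2k+2)}\ge0$, there is $f\in\mathcal P_{T^k}$ with $f\le h$ on $[-1,1]$ and $f(\beta_i)=h(\beta_i)$ for all $i$. If one of the two derivatives is strictly positive, then $f<h$ off the nodes.
\end{theorem}

\begin{proof}
(i) At $X=a_k$ the left side of \eqref{quadratic} equals $a_k(r_{2k+2}-r_k-r_{k+2})$. This is positive, because
\[
\frac{r_j}{j}=\frac{j-1}{4(j-1)+2(n-2)}
\]
is strictly increasing for $j\ge1$ and $k+(k+2)=2k+2$. Therefore $b<a_k$. Since
\[
q_b=tp_k-(a_k-b)p_{k-1},
\]
Favard's theorem shows that $p_0,\dots,p_k,q_b$ are the first orthogonal polynomials of some probability measure $\lambda$. So $q_b$ has simple real zeros, and the Gauss weights $\int\ell_i\,d\lambda$ are positive. They equal $\gamma_i$, because $\lambda$ and $\mu_n$ both annihilate $p_1,\dots,p_k$ and hence agree on $\mathcal P_k$. As $b>0$, we have $q_b>0$ on $[1,\infty)$. By parity the zeros are symmetric and lie in $(-1,1)$.

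The rule is exact on $\mathcal P_k$ by construction. It is also exact on the $k+1$ polynomials
\[
q_bp_0,\ \dots,\ q_bp_{k-2},\qquad q_bp_k,\qquad q_bq_c,
\]
each of which has integral zero and vanishes at the nodes. They lie in $\mathcal P_{T^k}$ by degree, by parity, and by \eqref{product}, respectively. Their degrees are $k+1,\dots,2k-1,2k+1,2k+2$, so together with $\mathcal P_k$ they span $\mathcal P_{T^k}$.

(ii) Let $H\in\mathcal P_{2k+1}$ interpolate $h$ doubly at the $\beta_i$. Then $H\le h$ by \eqref{hermite}. Let $\eta$ be the coefficient of $t^{2k}$ in $H$. Since $p_{2k+1}$ is odd, $\eta$ is also the coefficient of $p_{2k}$ in $H$. The nodes are symmetric, so the even part of $h-H$ has a double zero at each of them. The even part of $H$ has degree at most $2k$, so Rolle's theorem gives $\xi\in(-1,1)$ with
\[
(2k)!\,\eta=\tfrac12\bigl(h^{(2k)}(\xi)+h^{(2k)}(-\xi)\bigr)\ge0 .
\]
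By \eqref{product}, the coefficient of $p_{2k}$ in $q_b^2$ is $2b+d=b-c>0$. Hence
\[
f:=H-\frac{\eta}{b-c}\,q_b^2
\]
lies in $\mathcal P_{T^k}$, satisfies $f\le H\le h$, and equals $h$ at the nodes. Off the nodes, $f<H$ if $h^{(2k)}>0$, and $H<h$ if $h^{(2k+2)}>0$.
\end{proof}

\subsection{The bound and its case of equality}

\begin{theorem}\label{second}
Let $C\subset\mathbb S^{n-1}$ be a $T^k$-design with $N$ points, and let $h^{(2k)}\ge0$ and $h^{(2k+2)}\ge0$. Then
\begin{equation}\label{PULB2}
\mathcal Q_h(C)\ge N\sum_{i=1}^{k+1}\gamma_ih(\beta_i).
\end{equation}
If $I(\widetilde x,C)\subset\{\beta_i\}$, then $\beta_i$ has frequency $N\gamma_i$, and \eqref{PULB2} is attained at $\widetilde x$. When one of the two derivatives is strictly positive, it is attained at no other points.
\end{theorem}

\begin{proof}
With $f$ from Theorem \ref{space}, formula \eqref{design} gives, for every $x$,
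\[
U_h(x,C)\ge U_f(x,C)=N\int f\,d\mu_n=N\sum_i\gamma_ih(\beta_i).
\]
Equality holds exactly when $f=h$ on $I(x,C)$. The frequencies follow from \eqref{freq}.
\end{proof}

\begin{remark}
An absolutely monotone $h$ is analytic on $(-1,1)$ and has nondecreasing derivatives. So either $h^{(2k)}>0$, or $h\in\mathcal P_{2k-1}$ and $U_h(\cdot,C)$ is constant. Thus Theorem \ref{second} describes the case of equality for every absolutely monotone potential with nonconstant $U_h(\cdot,C)$.
\end{remark}

\begin{remark}
The space $\mathcal P_{T^k}$ is a PULB-space for $n=2$ as well. For $k=1$ the proof above applies, since $r_1+r_3<r_4$. For $k\ge2$, the $k$-point Gauss rule integrates the Chebyshev polynomial $p_j$ exactly whenever $2k\nmid j$. It is therefore exact on $\mathcal P_{T^k}$, and the interpolant from the proof of Theorem \ref{first} is the required minorant.
\end{remark}

\section{The icosahedron, the dodecahedron, $E_8$, and the Leech lattice}\label{secC}

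For the icosahedron and the dodecahedron, let $\widetilde x$ be the direction of the center of a face. For the two lattice codes, let $\widetilde x=v/|v|$ with $v$ as in \eqref{shell}.

\begin{theorem}\label{thmC}
For each code $C$ of Table \ref{level2}, the inner products of $\widetilde x$ with $C$ are the nodes $\beta_i$, with the values and frequencies shown. For every potential with $h^{(2k)}\ge0$ and $h^{(2k+2)}\ge0$, the point $\widetilde x$ minimizes $U_h(\cdot,C)$, and equality holds in \eqref{PULB2}.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|l|}
\hline
$(n,N,\tau)$ & $k$ & Nodes $\beta_i$ $[N\gamma_i]$\\
\hline
$(3,12,5)$ & $3$ & $\pm\bigl(\frac13+\frac2{3\sqrt5}\bigr)^{1/2}\,[3]$, $\pm\bigl(\frac13-\frac2{3\sqrt5}\bigr)^{1/2}\,[3]$\\
$(3,20,5)$ & $3$ & $\pm\bigl(\frac13+\frac2{3\sqrt5}\bigr)^{1/2}\,[5]$, $\pm\bigl(\frac13-\frac2{3\sqrt5}\bigr)^{1/2}\,[5]$\\
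$(8,240,7)$ & $4$ & $\pm\frac{\sqrt2}2\,[14]$, $\pm\frac{\sqrt2}4\,[64]$, $0\,[84]$\\
$(24,196560,11)$ & $6$ & $\pm\frac{\sqrt6}4\,[552]$, $\pm\frac{\sqrt6}6\,[11178]$, $\pm\frac{\sqrt6}{12}\,[48600]$, $0\,[75900]$\\
\hline
\end{tabular}
\medskip
\caption{Codes attaining the second level bound.}\label{level2}
\end{table}

\begin{proof}
The four codes are $T^k$-designs by Subsection \ref{sharp}. They are antipodal and do not contain $\widetilde x$, so $I(\widetilde x,C)$ is symmetric and omits $1$. It has at most $k+1$ elements. For the lattices this is \eqref{shell}. For the solids, the rotation about $\widetilde x$ of order $3$ or $5$ splits the $12$ or $20$ vertices into four orbits. Hence $I(\widetilde x,C)$ is the zero set of an even or odd monic polynomial $q$ of degree $k+1$, and $q(1)\neq0$. By Lemma \ref{twopolys}, $q$ is $q_b$ or $q_c$.

To exclude $q_c$, apply the same lemma to a starred code and one of its own points. By Table \ref{codes}, the inner products form a symmetric set of $k+1$ numbers that includes $1$. So for each of the three pairs $(n,k)$, one of $q_b$ and $q_c$ vanishes at $1$. It is $q_c$, because $q_b(1)>0$. Therefore $q=q_b$, and Theorem \ref{second} applies.

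It remains to read off the table. For the lattices, divide the values in \eqref{shell} by $\sqrt8$ and $\sqrt{24}$, respectively. For $n=k=3$, equation \eqref{quadratic} is $X^2+\frac{16}{105}X-\frac{16}{245}=0$, so $b=\frac4{21}$ and $q_b=t^4-\frac23t^2+\frac1{45}$. All four zeros occur as inner products, so each belongs to exactly one of the four orbits.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} E. Bannai and N. J. A. Sloane, Uniqueness of certain spherical codes, \emph{Canad. J. Math.} 33 (1981), 437--449.

\bibitem{Bor1} S. Borodachov, Absolute minima of potentials of certain regular spherical configurations, arXiv:2210.04295.

\bibitem{Bor2} S. Borodachov, Absolute minima of potentials of a certain class of spherical designs, arXiv:2212.04594.

\bibitem{BBDHSS} S. V. Borodachov, P. G. Boyvalenkov, P. D. Dragnev, D. P. Hardin, E. B. Saff, and M. M. Stoyanova, Universal polar dual pairs of spherical codes found in $E_8$ and the Leech lattice, arXiv:2512.25037.

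\bibitem{BDHSS1} P. Boyvalenkov, P. Dragnev, D. Hardin, E. Saff, and M. Stoyanova, On polarization of spherical codes and designs, arXiv:2207.08807.

\bibitem{BDHSS2} P. Boyvalenkov, P. Dragnev, D. Hardin, E. Saff, and M. Stoyanova, Universal minima of discrete potentials for sharp spherical codes, \emph{Rev. Mat. Iberoam.} 41 (2025), 603--650; arXiv:2211.00092.

\bibitem{BvM} A. E. Brouwer and H. Van Maldeghem, \emph{Strongly Regular Graphs}, Cambridge University Press, 2022.

\bibitem{Chi} T. S. Chihara, \emph{An Introduction to Orthogonal Polynomials}, Gordon and Breach, 1978.

\bibitem{CK} H. Cohn and A. Kumar, Universally optimal distribution of points on spheres, \emph{J. Amer. Math. Soc.} 20 (2007), 99--148.

\bibitem{CK2} H. Cohn and A. Kumar, Uniqueness of the $(22,891,1/4)$ spherical code, \emph{New York J. Math.} 13 (2007), 147--157.

\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

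\bibitem{DGS} P. Delsarte, J.-M. Goethals, and J. J. Seidel, Spherical codes and designs, \emph{Geom. Dedicata} 6 (1977), 363--388.

\bibitem{GS} J.-M. Goethals and J. J. Seidel, Cubature formulae, polytopes, and spherical designs, in \emph{The Geometric Vein}, Springer, 1981, 203--218.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{Ve} B. Venkov, R\'eseaux et designs sph\'eriques, in \emph{R\'eseaux euclidiens, designs sph\'eriques et formes modulaires}, Monogr. Enseign. Math. 37, 2001, 10--86.

\bibitem{Xu} Y. Xu, A characterization of positive quadrature formulae, \emph{Math. Comp.} 62 (1994), 703--718.

\end{thebibliography}
\end{document}
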